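# Coexistence in the Kordzakhia–Lalley competition model without a curvature assumption

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the competition model of Kordzakhia and Lalley, species colonize vacant sites of $\mathbb Z^d$ as in the Richardson model and invade each other as in the voter model. They proved that two species can coexist if the Richardson limit shape is uniformly curved. We remove this hypothesis in every dimension $d\ge2$. We also show that $2d$ species can coexist, and that any finite number can if the limit shape is not a polytope.

## 1. Introduction

Each site of $\mathbb Z^d$ is vacant or has one of $J$ colours. Each directed edge carries an independent rate-one Poisson process of *arrows*. At an arrow from an occupied site $y$ to a site $y'$, the site $y'$ takes the colour of $y$. The occupied set is the Richardson model, whose limit shape we denote by $\mathcal S$. A colour *survives* if it is present at all times.

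**Previous results.** Kordzakhia and Lalley [KL] proved that two colours both survive with positive probability if $d=1$, or if $\mathcal S$ is uniformly curved. To my knowledge, uniform curvature remains open for every $d\ge2$, and no unconditional coexistence theorem was known for this model in any of these dimensions. Strict convexity and differentiability of $\mathcal S$ for $d=2$ were recently announced [O], but they do not imply uniform curvature. Coletti and de Lima [CL] treat the model on random geometric graphs.

For the two-type Richardson model, in which occupied sites never change colour, unconditional coexistence is due to Häggström and Pemantle [HP], Garet and Marchand [GM], and Hoffman [H1]. See [H2, G] for more colours. Those proofs identify the colour of a site with its nearest seed in first-passage percolation, and this identification fails when invasions are allowed.

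Let $f(\mathcal S)$ be the number of facets of $\mathcal S$ if it is a polytope, and $\infty$ otherwise. Since $\mathcal S$ is a centrally symmetric convex body, $f(\mathcal S)\ge2d$.

**Theorem.** *Let $d\ge2$ and let $J$ be an integer with $2\le J\le f(\mathcal S)$. From every finite initial configuration in which all $J$ colours are present, all $J$ colours survive with positive probability. In particular, this holds for $2\le J\le 2d$ with no hypothesis on $\mathcal S$.*

Together with [O], the theorem gives coexistence of any finite number of colours in the plane. The proof does not use [O]. The conjecture of [KL] on the limiting shapes of the individual colours is not addressed.

**Method.** We write the law of an ancestral line as a weighted measure on paths. A blue line is penalized for the time it spends next to sites that red reaches first. If red has a large first-passage advantage, the line must have many near misses with red. These could be arbitrarily brief, so they need not carry any penalty. The main work is to convert near misses into penalized contacts by local modifications.

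The averaging argument in Section 3 comes from [GM, H1, H2]. The local modifications are in the spirit of [AG], and the reduction to special initial configurations is in the spirit of [DH].

**Notation and standard facts.** We write $|\cdot|$ for the $\ell^\infty$ norm and $T$ for first-passage times with weights $\omega$ on undirected edges. For i.i.d. Exp(1) weights, geodesics exist and are unique almost surely. Moreover $T(0,ny)/n\to\|y\|$ almost surely and in $L^1$ for $y\in\mathbb Z^d$, where $\|\cdot\|$ is the norm with unit ball $\mathcal S$ [ADH]. Null sets are ignored throughout.

## 2. The law of an ancestral line

The *ancestral line* of an occupied space-time point runs backward in time and crosses every incoming arrow whose tail is occupied at that time. The point has the colour of the site where this line is at time $0$.

Fix an integer $q$, to be chosen depending only on $d$. Let $R$ and $B$ be translates of the segment $I=\{0,e_1,\dots,(q-1)e_1\}$, and let $z$ be a site. A *configuration* $\xi$ consists of:

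- a nearest-neighbour path $x_0\in B,x_1,\dots,x_N=z$ and times $t_0<\dots<t_{N+1}$, with $\pi(t)=x_j$ for $t_j\le t<t_{j+1}$;
- a real number $u$, the starting time of red;
- positive edge weights $\omega$.

Configurations that differ by a common shift of $u$ and all the $t_j$ are identified.

The *blue sources* are $(y,t_0)$ for $y\in B$ and $(x_j,t_j)$ for $j\le N$. The *red sources* are $(y,u)$ for $y\in R$. A *route* is a lattice path started at a source, and its arrival time is the source time plus its weight. Let $V_B(y)$ and $V_R(y)$ be the earliest arrival times at $y$ from blue and red sources, and put $V=\min(V_B,V_R)$. Define
$$
H(\xi)=\int_{t_0}^{t_{N+1}}\#\{y\sim\pi(t):V(y)\le t\}\,dt+t_{N+1}-V(z).
$$
Note that $H$ is nonincreasing in $V$.

Let $\lambda$ be the product of counting measure on paths, Lebesgue measure on the times, and the i.i.d. Exp(1) law on weights. Here one of the times is held fixed, and the choice does not matter. Put $\nu=e^{-H}\lambda$. A *pointed configuration* is a pair $(\xi,i)$ with $0\le i\le N$. We extend $\lambda$ and $\nu$ to pointed configurations by counting $i$.

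When $t_0=0$, write $\lambda=\lambda^\circ(d\pi,d\omega)\,du$ and $H=H_u(\pi,\omega)$. Thus $H_\infty$ is computed without red sources.

**Lemma 1.** *Run Richardson growth from finitely many deterministic sources $(y,t)$, where $y$ becomes occupied at time $t$ if it is still vacant. Let $U$ be the occupation times, and let $F$ be the set of edges along which an arrow colonizes a vacant site. Let $\eta_e$ be independent Exp(1) variables. Then*
$$
\omega_e=|U(y)-U(y')|+\eta_e\mathbf 1_{e\notin F},\qquad e=\{y,y'\},\tag{1}
$$
*are i.i.d. Exp(1), and $U$ is the earliest arrival time from the sources with these weights.*

*Proof.* Start instead with i.i.d. weights. Run a clock on $e$ while exactly one endpoint is occupied, and colonize the other endpoint if the clock reaches $\omega_e$. By lack of memory, $(U,F)$ has the required law, and the unused parts of the weights off $F$ are conditionally i.i.d. Exp(1). ∎

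**Lemma 2.** *(a) The measure $\mu=e^{-H_\infty}\lambda^\circ$ is a probability measure. One can realize $(\pi,\omega)\sim\mu$ together with i.i.d. Exp(1) weights $\tilde\omega$, with passage times $\tilde T$, and a finite edge set $\mathcal C$, so that:*

- *$V_B=\tilde T(B,\cdot)$;*
- *each edge of $\mathcal C$ has an endpoint $x_j$ with $V_B(x_j)=t_j$, and these sites can be chosen distinct;*
- *$\omega=\tilde\omega$ off $\mathcal C$, and given $(\pi,\tilde\omega,\mathcal C)$ the differences $\omega_e-\tilde\omega_e$, $e\in\mathcal C$, are i.i.d. Exp(1).*

*(b) Start the competition from a finite occupied set containing $R\cup B$. Let $\tau$ be the occupation time of $z$ plus an independent Exp(1) variable. The probability that the ancestral line of $(z,\tau)$ starts in $B$ is at most $\int e^{-H_0}d\lambda^\circ$.*

*Proof.* Start from a finite set $Z\supset B$, with occupation times $U$, and let $\pi$ be the ancestral line of $(z,\tau)$. Let $\tilde F$ be the set of edges carrying a colonizing arrow. Let $\mathcal C\subset\tilde F$ consist of those whose colonizing arrow belongs to $\pi$. Define $\tilde\omega$ and $\omega$ by (1), with the same $\eta$, using $F=\tilde F$ and $F=\tilde F\setminus\mathcal C$ respectively.

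We compute the law of $(\pi,\omega)$ on the event that $\pi$ starts in $B$. By the multivariate Mecke formula [LP, Theorem 4.4], we may integrate over candidate paths and add the $N$ arrows of the candidate to an independent Poisson family. The resulting growth is that of Lemma 1 with sources $Z\times\{0\}$ and $(x_j,t_j)$, and its set $F$ is $\tilde F\setminus\mathcal C$. So, for a fixed candidate, $\omega$ is i.i.d. and $U$ is the arrival time from these sources.

The candidate is the ancestral line exactly when no Poisson arrow points from an occupied site into $\pi(t)$ at any time $t$. Arrows into $\pi(t)$ do not affect the growth. Hence this event has conditional probability
$$
\exp\Big(-\int_0^{t_{N+1}}\#\{y\sim\pi(t):U(y)\le t\}\,dt\Big).
$$
The density of $\tau$ contributes $e^{-(t_{N+1}-U(z))}$. The density of $(\pi,\omega)$ with respect to $\lambda^\circ$ is therefore $e^{-H}$, with $U$ in place of $V$.

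Taking $Z=B$ gives (a). If $Z\supset R\cup B$, then $U\le V$ for $u=0$, which gives (b). ∎

Call $(\xi,j)$ a *contact* if some neighbour $y$ of $x_j$ satisfies
$$
t_j<V_R(y)<\min\{t_{j+1},V_B(y)\}.
$$

**Lemma 3.** *The set of contacts has $\nu$-measure at most $1$.*

*Proof.* For fixed $(\pi,\omega)$, the function $u\mapsto H_u$ is piecewise linear and nonincreasing, and $-dH_u/du$ is at least the number of contact indices. The integral of that number against $e^{-H_u}du$ is therefore at most $e^{-H_\infty}$. Now apply Lemma 2(a). ∎

## 3. Near misses and the proof of the theorem

For a pointed configuration $(\xi,i)$, **shift time so that $t_i=0$**, and write $x=x_i$ and $Q_s=\{y:|y-x|\le s\}$. For an integer $r$, let $\mathcal M_r$ be the set of pointed configurations such that:

- **(M1)** some $v\in Q_r$ has $V_R(v)\le r$, and either $v\in R$ or $V_R(v)+1<V_B(v)$;
- **(M2)** at least $q$ sites of $Q_r$ have $V\ge-r$.

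These are the *near misses*. Sections 4–7 prove the following estimate.

**Proposition 4.** *There are $q,r_0,A,C_0$, depending only on $d\ge2$, such that for all $R,B,z$,*
$$
Y:=\sum_{r\ge r_0}e^{-Ar}\nu(\mathcal M_r)\le C_0.
$$

**Lemma 5.** *For each $K>0$ there is a sequence $\delta_n\to0$ such that, for all $R,B,z$,*
$$
\int e^{-H_0}d\lambda^\circ\le \mathbb P(\mathcal G^c)+\delta_n,
\quad\text{where}\quad
\mathcal G=\Big\{\tilde T(B,z)-\tilde T(R,z)\ge n,\ \max_{y\in R}\tilde T(B,y)\le Kn\Big\}.
$$

*Proof.* Use the coupling of Lemma 2(a), with $t_0=0$. The integral is $\mathbb E X$, where $X=e^{-(H_0-H_\infty)}\le1$. Let $\Gamma$ be the $\tilde\omega$-geodesic from $R$ to $z$, and put $m=\lfloor n/4\rfloor$. With probability $1-o(1)$, the sum of $\omega_e-\tilde\omega_e$ over the first $m$ edges of $\Gamma\cap\mathcal C$ (all of them, if there are fewer) is at most $2m$. Assume this event and $\mathcal G$.

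If $\Gamma\cap\mathcal C$ has fewer than $m$ edges, then $V_B(z)-T(R,z)\ge n/2$. The last term of $H$ then gives $X\le e^{-n/2}$.

Let $\mathcal G'$ be the remaining case, and let $\Gamma_0$ be the part of $\Gamma$ up to and including its $m$th edge in $\mathcal C$. Along $\Gamma$, the function $V_B-\tilde T(R,\cdot)$ is nonincreasing and lies in $[n,Kn]$. Along $\Gamma_0$, the function $T(R,\cdot)-\tilde T(R,\cdot)$ starts at $0$, is nonnegative, and has total increase at most $2m$. Consequently:

- $V_B-T(R,\cdot)\ge n/2$ on $\Gamma_0$;
- the total decreases of $V_B$ and $T(R,\cdot)$ along $\Gamma_0$ sum to at most $(K+1)n$.

There are $m$ distinct sites $v=x_j$ on $\Gamma_0$ with $V_B(v)=t_j$. All but $q$ of them are followed by $q$ steps of $\Gamma_0$. For at most $n/20$ of these do the decreases over those $q$ steps sum to more than $20(K+1)q$. For large $n$, at least $n/10$ sites remain.

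For each remaining site, take $u$ in the unit interval where $t_j-2<u+T(R,v)<t_j-1$. Then $u>0$, so $H_u\le H_0$. Also $(\xi,j)\in\mathcal M_r$ for $r=\max\{r_0,\lceil20(K+1)q\rceil+2\}$. Hence
$$
\frac n{10}\,\mathbb E[X;\mathcal G']\le\nu(\mathcal M_r)\le C_0e^{Ar}.
$$
Since $r$ does not depend on $n$, the lemma follows. ∎

### Proof of the theorem

*Step 1: well-separated seeds.* A convex body is the intersection of its supporting half-spaces at smooth boundary points [Ro, Theorem 18.8]. So $\mathcal S$ has smooth boundary points $p_1,\dots,p_J$ with distinct tangent hyperplanes. If $g_j$ is the gradient of $\|\cdot\|$ at $p_j$, then $g_j\cdot(p_l-p_j)<0$ for $l\ne j$. A large multiple $w_j$ of $p_j$ therefore satisfies $\|w_j+p_l-p_j\|<\|w_j\|$. After perturbing and rescaling, we have $p_j,w_j\in\mathbb Z^d$ with
$$
\|w_j+p_l-p_j\|\le\|w_j\|-2\qquad(l\ne j).
$$
Start colour $j$ on $I_j=np_j+I$.

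Fix $j$, put $w=nw_j$, and for i.i.d. weights set
$$
X_l(z)=T(np_l,np_l+w)+T(np_l+w,z)-T(np_l,z)\ge0 .
$$
By translation invariance and telescoping, the Cesàro means of $\mathbb EX_l(mw)$, $m\ge1$, converge to $\mathbb ET(0,w)-\|w\|$. This limit is $o(n)$. Thus for each $n$ there are infinitely many $z$ with $\sum_l\mathbb EX_l(z)=o(n)$, uniformly in these $z$. The triangle inequality gives
$$
T(np_l,z)-T(np_j,z)\ge T(np_l,np_l+w)-T(np_j,np_l+w)-X_l(z).
$$
For $l\neq j$, the right side is at least $2n-o(n)$ in probability. So for $R=I_j$, $B=I_l$ and a fixed large $K$, the event $\mathcal G$ has probability $1-o(1)$.

By Lemmas 2(b) and 5, $(z,\tau)$ has colour $j$ with probability $1-o(1)$, uniformly in these $z$. Since $\tau\to\infty$ in probability as $|z|\to\infty$, colour $j$ survives with probability $1-o(1)$. For large $n$, all colours therefore survive with positive probability.

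*Step 2: arbitrary initial configurations.* In the process of Step 1, the occupied set at a large integer time is connected, and contains both the prescribed initial set and a $J\times2$ rectangle. If all colours survive, then $J$ distinct sites of this set have descendants at all later times.

By countability and the Markov property, there are a deterministic such set $Z$ and distinct $y_1,\dots,y_J\in Z$ with the following property. Starting from $Z$, with positive probability every $y_j$ has descendants forever. This event does not depend on the colours.

It remains to reach, by finitely many transitions, a state with occupied set $Z$ in which $y_j$ has colour $j$. First fill $Z$ by colonization. Put one token on a site of each colour. A token can move to any neighbour in $Z$ without a token by copying its colour there.

On a finite connected graph, unlabelled tokens can be moved to any set of the same size: fill or empty a leaf of a spanning tree, delete the leaf, and use induction. In one row of the rectangle, adjacent tokens can be exchanged using the other row. So every labelled placement can be reached. ∎

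## 4. Modifying configurations

Put $M=20d$ and $L=M+2$. We will choose large integers
$$
4M\le\theta_1\le\theta_2\le A\le\theta_3\le\theta_4\le h,\qquad q=h^2,\qquad r_0,
$$
in this order. **The letter $C$ denotes constants depending only on $d$.** The notation $\operatorname{poly}(s)$ denotes a polynomial that may depend on all these parameters except $r_0$. All scales are at least $r_0$, which is taken large in terms of everything else.

### Operations and their costs

An *operation of cost $c$* on a set $E$ of pointed configurations is a probability kernel that sends $\lambda|_E$ to a measure at most $c\lambda$. Primes denote the output. If the output lies in $E'$ and $H'\le H+\Delta$, then
$$
\nu(E)\le c\,e^{\Delta}\,\nu(E').\tag{2}
$$
Costs multiply under composition. Choosing among $n$ operations by any measurable rule multiplies the cost by at most $n$. Moving the pointer by a fixed amount has cost $1$.

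The exponential density gives the following costs.

- Multiplying the weights of $k$ given edges by $\theta\ge1$, when their sum is at most $k/\theta$, costs $(e/\theta)^k$.
- Adding $c\in\mathbb R$ to a weight costs $e^c$, provided the result is positive.
- Replacing a weight by a uniform variable on a unit subinterval of $(0,c)$ costs $e^c$. The interval may depend on the other coordinates.

We also need to gain time along a path whose jumps may be very dense. Let $\mathcal A\subset(0,\infty)$ be finite. Its *$(W,\theta)$-compression* is defined as follows. Choose $w$ uniformly in $[2W,4W]$ and put $\Theta=256M\theta W$. Let $k\ge0$ be least such that $\#(\mathcal A\cap(0,2^kw])\le2^k\Theta$. Set $\ell=2^kw$, and apply to $\mathcal A$ the increasing map
$$
\psi(t)=t-W\min(1,t/\ell).
$$
We say that the compression is *incomplete* at $t$ if $t<\ell$.

**Lemma 6.** *With respect to Lebesgue measure on the points, the compression has cost at most $2e^{\Theta}$. If it is incomplete at $t>4W$, then*
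$$
\#(\mathcal A\cap(0,t])\ge32M\theta t.\tag{3}
$$

*Proof.* For (3), choose $j<k$ with $2^jw\le t<2^{j+1}w$. The count exceeds $2^j\Theta\ge\Theta t/(8W)$.

For fixed $w$ and $k$, the map is injective, with Jacobian at least $(1-2^{-k-1})^{2^k\Theta}\ge e^{-\Theta}$. Fix an image $\mathcal A'$, and suppose that for a given $w$ it arises both from $k$ and from a larger index. Then
$$
\#(\mathcal A'\cap(0,2^kw-W])\le2^k\Theta<\#(\mathcal A'\cap(0,2^kw]).
$$
This confines $2^kw$ to an interval of length $W$, which has probability at most $2^{-k-1}$. The expected number of preimages is therefore at most $2$. ∎

### Comparing penalties

In the modifications below, the retained parts of the path are retimed by an increasing map $\varphi$, with $\varphi(t)\le t$ and with slope at most $1$ on each part. Call $\alpha(t)=t-\varphi(t)$ the *advance*. A retained time $t$ is *spoiled* if some $y\sim\pi(t)$ has $V'(y)\le\varphi(t)$ but $V(y)>t$. A change of variables gives
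$$
H'\le H+2d\,\big(\operatorname{Leb}\{\text{spoiled times}\}+\text{duration of new pieces}\big)+(V(z)-V'(z))_+.\tag{4}
$$

For a spoiled time $t$, call an optimal route to such a $y$ in $\xi'$ a *witness*. If no weight after the vertex $y_0$ on the witness has been lowered, then
$$
V(y_0)-V'(y_0)>\alpha(t),\tag{5}
$$
and the rest of the witness has old weight at most $t-V'(y_0)$. Similarly, if no weight on the witness has been lowered and it starts at a retained source, then that source was advanced by more than $\alpha(t)$.

We also use an immediate *comparison principle*. If $|f(y)-f(y')|\le\omega'_{yy'}$ on every edge, and $f(y)\le t$ at every source $(y,t)$ of $\xi'$, then $V'\ge f$.

## 5. Defects

Let $(\xi,i)\in\mathcal M_r$. Choose $v$ in (M1) by a fixed rule, and let $P$ be the geodesic from $R$ to $v$. If $v\in R$, it is a single site. Otherwise the triangle inequality gives
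$$
V=V_R<V_B-1\quad\text{on }P.\tag{6}
$$

An *$(m,\theta)$-detour at scale $s$* is a pair of indices $a\le i\le b$ such that
$$
\lfloor(b-a)/m\rfloor=s,\qquad |x_a-x_b|\le s,\qquad t_b<\beta:=\min\{t_{b+1},\,t_a+s/\theta\}.
$$
It is *forward* if $a=i$ and $\beta\ge2r+2$.

A *line* of a box is a maximal axis-parallel segment in it. At scale $s$, let $\bar V$ be $V$ truncated to $[-Ls,Ls]$. A line of a box of radius $s$ is *heavy* if the oscillation of $\bar V$ on it exceeds $10s$, and *light* otherwise.

For an integer $s\ge r$, the *defects at scale $s$* are as follows.

- **(D1)** A self-avoiding path starting in $Q_{s^2}$ has $Ms$ edges, none of them in $P$, and weight at most $s$.
- **(D2)** $P$ has at least $\theta_3s$ edges, and its last $\theta_3s$ edges have total weight at most $s$.
- **(D3)** A site $p\in P$ with $V(p)\ge-s$ is followed by at least $\theta_2s$ edges of $P$, and some index $j$ has $|j-i|\le s^2$, $|t_j|\le s$ and $|x_j-p|\le2Ms$.
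- **(D4)** There is a forward $(\theta_1,1)$-detour.
- **(D5)** There is a forward $(M,\theta_2)$-detour.
- **(D6)** There is an $(M,\theta_4)$-detour.
- **(D7)** Some box of radius $s$ with centre in $Q_{Ms}$ has at least $h$ heavy lines.

Only finitely many scales have defects. For (D2)–(D6), this holds because $P$ and $\pi$ are finite. For (D1) and (D7), it follows from Borel–Cantelli. Indeed, (D1) has probability at most $\operatorname{poly}(s)(2de/M)^{Ms}$, and a heavy line has $2s$ edges of total weight greater than $10s$.

**Lemma 7.** *Suppose (D7) is absent at a scale $s\ge r$.*

*(a) Let $c\in Q_{Ms}$. Any two sites within distance $s/2$ of $c$, both with $V\le s$, are joined by a path of at most $5ds$ edges, within distance $s$ of $c$, on which $V\le Ls$.*

*(b) $V>-Ls$ on $Q_{s/2}$.*

*Proof.* Work in the box of radius $s$ about $c$, and call a site *good* if it lies on a light line. Every other site lies on at least two heavy lines, so fewer than $h^2=q$ sites are not good.

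Starting from any light line, follow light lines in each of the other $d-1$ directions in turn. With $n=2s+1$, this reaches at least $n^d-dhn^{d-1}>n^d/2$ sites. Any two good sites are therefore joined along at most $2d$ light lines. Such a path has at most $4ds$ edges, and $\bar V$ varies on it by at most $Ms$.

Every component of a sublevel set of $V$ contains $R$ or $B$, and so has at least $q$ sites. Thus a site $y$ within distance $s/2$ of $c$ is joined to a good site by at most $q$ edges, along which $V\le V(y)$. This proves (a).

For (b), take $c=x$. By (M2), some good site has $V\ge-s$. So all good sites have $V\ge-(M+1)s$. The preceding paragraph extends this bound to $Q_{s/2}$. ∎

## 6. Near misses without defects

**Lemma 8.** *There is $C_*$, depending only on $d$, such that the elements of $\mathcal M_r$ with no defect at any scale have $\nu$-measure at most $\operatorname{poly}(r)\,e^{C_*\theta_2r}$.*

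*Proof.* By Lemma 7, $V>-4Lr$ on $Q_{2r}$. Also $v$ is joined to $x$ in $Q_{2r}$ by a self-avoiding path of at most $Mr/2$ edges on which $V\le2Lr$.

Let $i_*$ be the index of the first visit of $\pi$ to $x$, and put $t_*=t_{i_*}$. Then $-4Lr<t_*\le0$. Moreover $i-i_*\le r^2$, since otherwise $(i_*,i)$ gives (D6).

Suppose first that $x$ is within distance $r$ of $R\cup B$. Given $(\pi,\omega)$, there are $\operatorname{poly}(r)$ choices of $x,i,v$. For each, the bounds $-4Lr<V_R(v)\le r$ confine $u$ to an interval of length $Cr$. By Lemma 2(a), this case has measure at most $\operatorname{poly}(r)$.

In the remaining case (6) holds. We will produce a contact at which red reaches $x$ just before $\pi$ does.

Define a path $\sigma$ from $P$ to $x$. If $x\in P$, it is the edge of $P$ entering $x$. Otherwise it is the part of the above path from $v$ to $x$ that begins at its last visit to $P$. Let $y_*$ be the site before $x$ on $\sigma$. Let $S$ be the set of sites of $P\cup\sigma$, and put $W=5Lr$.

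**Step 1: retiming.** Perform three operations.

1. Apply the $(W,\theta_2)$-compression to the numbers $r-V(p)$, $p\in P$. Change $u$ and the weights on $P$ so that red's arrival times along $P$ become $r-W-\psi(r-V(p))$.
2. Apply the $(1,\theta_4)$-compression to the numbers $t_*-t_j$, $j<i_*$. Replace these $t_j$ by $t_*-1-\psi(t_*-t_j)$. The path now waits at $x_{i_*-1}$ throughout $(t_*-1,t_*)$.
3. To the positive times $t_j$, apply the $(1,\theta_4)$-compression and then the $(3W,\theta_2)$-compression.

The first operation changes weights only on $P$, and only lowers them. So $P$ remains the unique geodesic to $v$ and can be recovered from the output and $v$. The arrival times along $P$ are coordinates of unit Jacobian for $u$ and the weights on $P$, and lowering weights increases their density. By Lemma 6, including the choices of $v$ and $i-i_*$, the total cost is at most $\operatorname{poly}(r)e^{C\theta_2r}$. The two compressions involving $\theta_4$ contribute only a constant factor.

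Red's times on $P$ have been advanced by amounts in $[0,W]$, and are now at most $r-W$. A blue route first meets $P$ at some site $p$ no earlier than $\min\{V_B(p)-1,0\}$. By (6), red is still strictly first on $P$. It follows that all arrival times are now at least $\min\{V-W,0\}$.

**Step 2: making the contact.** Replace the weights of $\sigma$, except its last edge, by independent uniform variables on $(0,1)$. Temporarily delete all edges at $x$. Arrival times in $Q_{2r}$ remain at least $-2W$. Red reaches $y_*$ at a time $t_R$ with
$$
-2W\le t_R\le r-W+Mr/2<-4Lr-1.
$$

Red is strictly first at $y_*$. To see this, let $p$ be the first site of $S$ on a blue route to $y_*$. If $V(p)>-4Lr$, the route reaches $p$ after time $-4Lr-1>t_R$. Otherwise $p$ lies on $P$ before the start of $\sigma$, and red reaches it strictly earlier.

Restore the edges at $x$. Give $\{y_*,x\}$ a uniform weight in $(t_*-1-t_R,\,t_*-t_R)\subset(0,2W)$, and add $2W$ to the other weights at $x$. This step costs at most $e^{Cr}$, including the choice of $\sigma$.

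Red now reaches $x$ during $(t_*-1,t_*)$, strictly before blue. Thus $(\xi',i_*-1)$ is a contact. Any arrival time lowered in Step 2 is at least $-2W$, so
$$
V'\ge\min\{V-W,-2W\}.
$$
Since $V\le W$ on $S$, we get $V'\ge V-3W$ on $S$. Considering the last visit of a route to $S$, or its source if it avoids $S$, gives $V'\ge V-3W-1$ everywhere.

By (2), (4) and Lemma 3, it remains to show that no time with $|t|>20W$ is spoiled. Suppose that such a time has a witness.

**Step 3: the witness starts at a blue source and avoids $S$.** Let $t_j$ be the old source time, so the witness starts within distance $q-1$ of $x_j$. We have $t_j\le t$ and $\alpha(t_j)>\alpha(t)$. The advance is nondecreasing before $t_*$ and nondecreasing after $t_*$. Hence $j<i_*$ and $t>20W$, and the two $(1,\theta_4)$-compressions are incomplete at $t_*-t_j$ and $t$ respectively.

Let $b$ be the index of the path at time $t$. By (3),
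$$
b-j\ge32M\theta_4\big(t+(t_*-t_j-4)_+\big)\ge16M\theta_4(t-t_j).
$$
Put $s=\lfloor(b-j)/M\rfloor$. Absence of (D6) gives $|x_b-x_j|>s$. The witness therefore has at least $s-q$ edges. Its weight is at most $t-t_j+1\le s/\theta_4$, and it starts in $Q_{2Ms+q}$. This gives (D1) at scale $\lfloor s/(2M)\rfloor\ge r$, a contradiction.

**Step 4: the witness meets $S$ or starts at a red source.** Let $y_0$ be its last site in $S$, or its starting site if it avoids $S$. Define $p\in P$ as follows: $p=y_0$ if $y_0\in P$; $p=v$ if $y_0\in S\setminus P$; and $p$ is the first site of $P$ otherwise. Put $g=r-V(p)$.

By (5), its analogue for sources, and Steps 1–2:

- $\alpha(t)<3W$, $\ |y_0-p|\le3r$, and $V'(y_0)\ge V(p)-3W$;
- either $g\le3W$, or the compression of $P$ is incomplete at $g$.

For the second assertion, note that a site of $P$ whose arrival time decreased either was advanced in Step 1 or has $V>-2W$.

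Let $n_1$ be the number of edges of $P$ after $p$. Let $n_2$ be the number of jumps of $\pi$ in $(0,t]$, with $n_2=0$ if $t<0$. By (3),
$$
n_1+1\ge32M\theta_2g\quad\text{if }g>4W,\qquad
n_2\ge32M\theta_2(t-1)\quad\text{if }t>0.
$$
If $t<0$, then $t\ge V'(y_0)$ gives $g\ge|t|-3W$. In all cases, $n=\max(n_1,n_2)$ is at least $16M\theta_2\max(|t|,g)$. Put
$$
s=\lfloor n/(4M\theta_2)\rfloor\ge3\max(|t|,g).
$$

The part of the witness after $y_0$ starts in $Q_{n+4r}\subset Q_{s^2}$, uses no edge of $P$, and has old weight at most $t+g+3W\le s$. By absence of (D1), it has fewer than $Ms$ edges.

Let $j$ be the index of the path at time $t$ if $t>0$, and the next index if $t<0$. Then
$$
|t_j|\le s,\qquad |x_j-p|\le2Ms,\qquad V(p)\ge-s.
$$
We check the two remaining conditions of (D3).

First, $n_1\ge\theta_2s$. This is clear if $n=n_1$. If $n=n_2$, absence of (D5) gives $|x_j-x|>\lfloor n/M\rfloor\ge4\theta_2s$. Then $n_1\ge|p-v|\ge4\theta_2s-2Ms-r\ge\theta_2s$.

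Second, $|j-i|\le s^2$. If $t>0$, then $j-i=n_2\le8M\theta_2s$. If $t<0$, then $|x_j-x|\le11M\theta_2s$, so $i-j>s^2$ would give (D6).

Thus (D3) occurs, a contradiction. ∎

## 7. Removing the largest defect

We first show that the effect of a local change on the rest of the path can be controlled.

**Lemma 9.** *Let $(\xi,i)\in\mathcal M_r$ have no defects at scales larger than $s\ge r$, and let $s\le W\le\rho$. Suppose $\xi'$ is obtained by:*

- *applying the $(W,\theta_1)$-compression to the times after $\rho$, measured from $\rho$;*
- *changing weights inside $Q_\rho$, or replacing a piece of the path within $[-\rho,\rho]$ by a piece of the same duration inside $Q_\rho$.*

*Suppose $V'\ge V-W$. Suppose also that each site with $V'<V$ has $V'\ge-\rho$, and lies in $Q_\rho$ if it is on $P$. Then $H'\le H+C\rho$.*

*Proof.* No time before $-\rho$ is spoiled, and neither is a time whose advance equals $W$. Suppose $t>10\rho$ is spoiled. By (3), the path has at least $28M\theta_1t$ jumps in $(0,t]$. Absence of (D4) gives $|\pi(t)-x|>27Mt$.

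The advance is nondecreasing, so a witness must use a new source or a changed weight. In particular it meets $Q_\rho$. Let $y_0$ be its last site in $Q_\rho\cup P$. By (5) and the hypotheses, $y_0\in Q_\rho$ and $V'(y_0)\ge-\rho$.

The rest of the witness has weight at most $2t$ and at least $M\lceil2t\rceil$ edges, none in $P$. This is (D1) at scale $\lceil2t\rceil>s$, a contradiction. Now apply (4). ∎

Fix $r\le s$. Let $E$ be the set of elements of $\mathcal M_r$ whose largest defect scale is $s$ and which have a specified type of defect at that scale. We will prove
$$
\nu(E)\le\operatorname{poly}(s)\,\gamma^s\,\nu(\mathcal M_{r'}),\tag{7}
$$
with the following values.

| Type | $\gamma$ | $r'$ |
|---|---|---|
| D1 | $(2de/M)^M$ | $r$ |
| D2 | $(C/\theta_3)^{\theta_3}$ | $2\theta_3s$ |
| D3 | $(C/\theta_2)^{\theta_2}$ | $3Ms$ |
| D4 | $(C/\theta_1)^{\theta_1/2}e^{C\theta_1}$ | $r$ |
| D5 | $(C/\theta_2)^{M/2}e^{C\theta_1}$ | $r$ |
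| D6 | $(C/\theta_4)^{M/2}e^{C\theta_3}$ | $4L\theta_3s$ |
| D7 | $e^{-h+C\theta_3}$ | $4L\theta_3s$ |

### Fast paths: (D1)–(D3)

For (D1), multiply the weights of the offending path by $M$. For (D2), multiply the last $\theta_3s$ weights of $P$ by $\theta_3$. For (D3), multiply the first $\theta_2s$ weights after $p$ by $\theta_2/2$; their sum is at most $r+s\le2s$.

In each case a path of $k$ edges can be specified in $\operatorname{poly}(s)(2d)^k$ ways. This gives the stated costs. Since weights increase, $V'\ge V$ and $H'\le H$.

For (D1), keep $i$ and $v$. For (D2), keep $i$ and replace $v$ by the first site of the modified subpath. For (D3), move the pointer to $j$ and replace $v$ by $p$; the first $q$ sites of the modified subpath then give (M2). Red's route to the chosen site is unchanged in each case, so the output lies in $\mathcal M_{r'}$.

### The remaining types: (D4)–(D7)

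Put $W=3Ls$. Put $\rho=W$ for (D4) and (D5), and $\rho=4L\theta_3s$ for (D6) and (D7). First apply the compression in Lemma 9, at cost $e^{C\theta_1s}$. It changes nothing before time $\rho$.

**Replacing a detour.** Consider an $(m,\theta)$-detour, and put $k=b-a\in[ms,2ms)$. Apply Lemma 7(a) to the original configuration at scale $2s$, with centre $x_a$. It gives a path from $x_a$ to $x_b$ with $n\le Ms/2\le k/2$ edges, on which $V\le2Ls$.

Replace the $k$ jumps after $t_a$ by this path, with ordered uniform jump times in the second half of $(t_a,\beta)$. Move the pointer to $a$.

To compute the cost, hold $t_a$ fixed. The length $D=\beta-t_a\le s/\theta$ depends only on retained coordinates. The possible old pieces have $\lambda$-mass at most $(2d)^kD^k/k!$, and the new jump times have density $n!(2/D)^n$. There are at most $\operatorname{poly}(s)(2d)^k$ choices of indices and new path. Since
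$$
\frac{D^k}{k!}\,\frac{n!}{D^n}\le\frac{D^{k-n}}{(k-n)!}\le\Big(\frac{2e}{m\theta}\Big)^{k/2},
$$
the cost is at most $\operatorname{poly}(s)(C/(m\theta))^{ms/2}$.

The new sources have times at least $-s$. The comparison principle gives
$$
V'\ge V-W,\qquad V'\ge\min(V,-Ls),\qquad V_B'\ge\min(V_B,-Ls).\tag{8}
$$

For a forward detour, all new or moved sources have times greater than $r+1$. So (M1) and (M2) are preserved, and $V$ does not decrease on $P$. Lemma 9 gives $H'\le H+Cs$. This proves (7) for (D4) and (D5).

**Lowering heavy lines.** For (D7), choose $h$ heavy lines. They are edge-disjoint and have $2s$ edges each. On each line choose integers
$$
0\le k_e\le|\bar V(y)-\bar V(y')|\quad(e=\{y,y'\}),\qquad\sum_ek_e=8s.
$$
This is possible because the oscillation exceeds $10s$. Subtract $k_e$ from $\omega_e$.

There are at most $2^{10s}$ choices of these integers on each line, and $2^{10s}e^{-8s}\le e^{-s}$. The cost is therefore at most $\operatorname{poly}(s)e^{-hs}$.

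Again (8) holds. The first two inequalities follow from the comparison principle, applied to $V-\bar V-2Ls$ and to $\min(V,-Ls)$. Here we use that sources are moved only after time $\rho\ge Ls$, and by at most $3Ls$. For the third inequality, every lowered edge has an endpoint with $V>-Ls$, so a route using it arrives no earlier than $-Ls$.

**Completing (D6) and (D7).** The sites of $P$ with $V_R>-Ls-2$ form a final subpath of weight at most $(L+3)s$. Since (D2) is absent at scale $(L+3)s$, this subpath has fewer than $(L+3)\theta_3s$ edges. By (8), it contains every site of $P$ where $V$ decreased. Lemma 9 applies and gives $H'\le H+C\theta_3s$.

Replace $v$ by the last site of $P$ with $V_R\le-Ls-2$. If there is none, use the first site of $P$, which lies in $R$. By (6) and (8), this site satisfies (M1) with $r'=\rho$. The original sites in (M2) also serve for $r'=\rho$. Here we use that the pointer has moved by at most $2Ms$ in space and $s$ in time. This completes the proof of (7).

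### Proof of Proposition 4

We choose the constants as follows.

1. Choose $\theta_1$ so that $\gamma\le e^{-2}$ for (D4). This already holds for (D1).
2. Set $A=\lceil C_*+1\rceil\theta_2$. Choose $\theta_2$ so that $\gamma\le e^{-2}$ for (D5) and $\gamma e^{3MA}\le e^{-2}$ for (D3). This is possible because $A$ is linear in $\theta_2$, whereas $-\log\gamma$ for (D3) has order $\theta_2\log\theta_2$.
3. Choose $\theta_3$, then $\theta_4$, then $h$, so that $\gamma e^{Ar'/s}\le e^{-2}$ for (D2), (D6) and (D7) respectively.
4. Put $q=h^2$, and take $r_0$ large enough for all preceding estimates and to absorb the polynomials in (7).

For each type of defect we obtain $e^{-Ar}\nu(E)\le e^{-s}Y$. Together with Lemma 8, this gives
$$
Y\le\sum_{r\ge r_0}\operatorname{poly}(r)e^{-r}+7Y\sum_{r\ge r_0}\sum_{s\ge r}e^{-s}\le\frac{C_0}2+\frac Y2,
$$
with $C_0$ depending only on $d$.

It remains to check that $Y<\infty$ for fixed $R,B,z$. Given $(\pi,\omega,i)$, conditions (M1) and (M2) confine $u$ to an interval of length at most $2r+\sum_{e\subset Q_r}\omega_e$.

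Under $\mu$, the number $N$ of jumps has an exponential tail. Indeed, $\tau$ has one, and the expected number of directed arrow paths from $B$ with $n$ jumps before time $\varepsilon n$ is $q(2d\varepsilon n)^n/n!$, which decays exponentially for small $\varepsilon$.

In the coupling of Lemma 2, $\omega\le\tilde\omega+\eta$, and all the $x_i$ lie within distance $N$ of $B$. By Cauchy–Schwarz, $\nu(\mathcal M_r)$ is at most a polynomial in $r$ whose coefficients may depend on $B$ and $z$. Hence $Y<\infty$, and so $Y\le C_0$. ∎
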